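\documentclass[DIV=12,numbers=enddot,leqno]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\alph*)}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{numpar}[thm]{\ignorespaces}
\newcommand{\head}[1]{\textbf{#1}}
\newcommand{\IS}{\mathbb S}\newcommand{\IZ}{\mathbb Z}\newcommand{\IQ}{\mathbb Q}
\newcommand{\IF}{\mathbb F}\newcommand{\IE}{\mathbb E}
\newcommand{\ku}{\mathrm{ku}}\newcommand{\THH}{\mathrm{THH}}\newcommand{\HH}{\mathrm{HH}}
\newcommand{\TC}{\mathrm{TC}}\newcommand{\dR}{\mathrm{dR}}\newcommand{\qdR}{q\text{-}\mathrm{dR}}
\newcommand{\qD}{q\text{-}D}\newcommand{\fil}{\mathrm{fil}}\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ev}{\mathrm{ev}}\newcommand{\Hdg}{\mathrm{Hdg}}\newcommand{\can}{\mathrm{can}}
\newcommand{\cofib}{\operatorname{cofib}}\newcommand{\Tot}{\operatorname{Tot}}
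\newcommand{\hS}{{hS^1}}\newcommand{\tC}{{tC_p}}\newcommand{\F}{\mathrm F}
\newcommand{\Pp}{\mathcal P}\newcommand{\Dd}{\mathcal D}
\newcommand{\qq}{[\![q-1]\!]}
\title{A direct comparison of $q$-de Rham cohomology with $\TC^-$ over $\ku$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textbf{Abstract. ---} Wagner has shown that if a quasi-syntomic ring $R$ with $2\in R^\times$ has a spherical $\IE_2$-lift, then the even filtration on $\TC^-(\ku\otimes\IS_R/\ku)$ yields a $q$-Hodge filtration on the derived $q$-de Rham complex of $R$. We give a short proof of this theorem, in its general relative form. We use no condensed mathematics, no comparison between $\TC^-$ and prismatic cohomology, and neither Devalapurkar's theorem nor the theorem of Devalapurkar--Raksit. The proof also removes the hypothesis at the prime~$2$.
\end{abstract}

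\tableofcontents

\section{Introduction}

Over $\IZ$, negative cyclic homology computes de Rham cohomology with its Hodge filtration. Over $\ku$ a parameter appears, the class $q\in\ku^0(BS^1)$ of the tautological line bundle, and Wagner has shown that the resulting deformation is $q$-de Rham cohomology. The aim of this paper is to deduce his theorem from standard results.

\subsection{The comparison theorem}

\begin{thm}[see Theorem~\ref{thm:main}]\label{thm:intro}
Let $R$ be a quasi-syntomic ring and $\IS_R$ a connective $\IE_2$-ring with $\IS_R\otimes\IZ\simeq R$. Then $\qdR_{R/\IZ}$ carries a $q$-deformation of the Hodge filtration whose completion is
\[\Sigma^{-2*}\gr^*_{\ev,\hS}\TC^-(\ku\otimes\IS_R/\ku)\,.\]
\end{thm}

For $2\in R^\times$ this is \cite[Theorem~1.2]{W}. Theorem~\ref{thm:main} is the general form \cite[Theorem~4.27]{W}, which allows a $\Lambda$-ring as base and $\IE_1$-lifts at some primes, and which includes the rational comparisons. We prove it without the extra hypothesis at~$2$, as anticipated in \cite[1.10]{W}.

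\begin{numpar}\head{Relation to work of Wagner, Devalapurkar and Raksit.}
The case of a polynomial ring is due to Raksit. We keep the central idea of the general proof, due to Wagner and Devalapurkar: tensor the cyclotomic Frobenius of $\THH(\IS_R)$ with a map $\THH(\IZ[\zeta_p]/\IS[q])\to\ku^\tC$. We also keep descent along $\THH(\IS[x])\to\IS[x]$, as in \cite{HRW,W}, and Scholze's suggestion to identify the rationalisation using Adams operations \cite[Lemma~4.13]{W}. Four other parts of the proof are replaced.
\begin{enumerate}
\item The solid even filtration is replaced by the comparison theorem for resolutions from homological algebra (Lemma~\ref{lem:comparison}).
\item The theorems of Devalapurkar \cite[Theorem~6.4.1]{Dev} and Devalapurkar--Raksit \cite{DR} are replaced by the Hopkins--Mahowald theorem and the equation $\zeta_p^p=1$ (Lemmas~\ref{lem:theta} and~\ref{lem:Fp}). These two theorems are the source of the restriction to odd primes.
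\item The identification of $\TC^-$ with prismatic cohomology is replaced by a divisibility argument in $\delta$-rings (Lemma~\ref{lem:divide}).
\item The adelic gluing of comparison maps disappears, because derived de Rham cohomology is rationally trivial (Lemma~\ref{lem:nogluing}).
\end{enumerate}
\end{numpar}

\begin{numpar}\head{Relation to work of Nikolaus and Mao.}
The construction in Lemma~\ref{lem:theta} is due to Nikolaus; see \cite[Theorem~4.16]{W}, where it is used for $\IE_1$-lifts. Lemma~\ref{lem:Fp} is a form of the noncommutative crystalline--de Rham comparison. That comparison was proved for odd $p$ in \cite{PV,DR} and, in a decompleted form, for all $p$ by Mao \cite{Mao}. We claim no priority for this lemma, and we prove it directly.
\end{numpar}

\begin{numpar}\head{Scope.}
We don't treat the multiplicative refinements of \cite[Remark~4.28]{W} or the Habiro descent theorem of \cite[\S5]{W}. We construct our own comparison map and don't compare it with Wagner's. The paper \cite{W} is cited only for attribution and to match definitions.
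\end{numpar}

\subsection{Organisation of this paper}

In \S\ref{sec:res} we compute the even filtration by a cochain complex. In \S\ref{sec:maps} we construct two maps of ring spectra, and in \S\ref{sec:qPD} we map $q$-de Rham cohomology to their source. The theorem is assembled in \S\ref{sec:proof}.

\begin{numpar}\label{par:notation}\head{Notation and conventions.}
Quotients and completions are derived, and \emph{static} means concentrated in degree~$0$.
\begin{enumerate}
\item \textbf{Circle actions.} \emph{Equivariant} refers to Borel $S^1$-actions, and $(-)^\tC$ carries the residual action. We put $\F^n(M)=\pi_{2n}(M^\hS)$. If $M$ is even, then so is $M^\hS$, and it surjects onto $M$ on homotopy. If $M$ is a module over an even equivariant $\IE_\infty$-ring $k$ with complex orientation $v\in\F^{-1}(k)$, then $M^\hS$ is $v$-complete and $M^\hS/v\simeq M$. If $M$ is connective and $\widehat M_p$ is even, then by \cite[Lemma~II.4.2]{NS}
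\begin{equation}\label{eq:tate}
(M^\tC)^\hS\text{ is even}\quad\text{and}\quad\F^0(M^\tC)\cong\F^0(\widehat M_p)\,.
\end{equation}
\item \textbf{The ring $\ku$.} We write $\F^\star(\ku)=\IZ[\beta][\![t]\!]$ with $q-1=\beta t$. Snaith's $\IE_\infty$-map $\IS[\mathbb{CP}^\infty]\to\ku$ and the monoid map $\mathbb N\to\mathrm{Map}_*(BS^1,\mathbb{CP}^\infty)\simeq\IZ$ make $\ku$ an equivariant $\IE_\infty$-$\IS[q]$-algebra. The map $\ku\to\IZ$ covers $q\mapsto1$. Given $p$, put $g=p+1$. Multiplication by $g$ on $\mathbb{CP}^\infty$ induces the Adams operation $\gamma$, an $\IE_\infty$-automorphism of $\widehat{\ku}_p$ covering $q\mapsto q^g$. We write $\gamma$ for all maps induced by $q\mapsto q^g$.
\item \textbf{Filtrations.} Graded $\IZ[\beta][\![t]\!]$-modules are regarded as filtered modules over $(q-1)^\star\IZ\qq$, with transition map $t$. A filtration that is constant in degrees $\leqslant0$ is the pullback of its completion along the map in degree~$0$. For a filtered complex $Y$, we give $Y\qq$ the combined filtration $\prod_j(q-1)^jY^{\star-j}$.
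\item \textbf{Complexes.} Cosimplicial modules are identified with cochain complexes and with their totalisations. A module is \emph{pointed} if it comes with a map from the base ring. Pointed maps and homotopies are taken under that ring.
\end{enumerate}
\end{numpar}

\section{Even resolutions}\label{sec:res}

\begin{numpar}\label{par:A}\head{Assumptions on $A$.}
Let $A$ be a $\Lambda$-ring with faithfully flat Adams operations; in particular $A$ is torsion free. Let $\IS_A$ be a connective $\IE_\infty$-ring with $\IS_A\otimes\IZ\simeq A$. For each $p$, we require that the Tate-valued Frobenius of $\IS_A$ induces the $p$th Adams operation $\phi$ on $\pi_0(\IS_A^\tC)\cong\widehat A_p$ (see~\ref{par:bases}).
\end{numpar}

\begin{numpar}\label{par:R}\head{Assumptions on $R$.}
Let $R$ be an $A$-algebra with bounded $p^\infty$-torsion for all $p$, such that $L_{R/A}$ has Tor-amplitude in $[0,1]$. We are given a set $\Pp$ of primes and the following lifts.
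\begin{enumerate}
\item[($\IE_2$)] A lift of $R[\Pp^{-1}]$ to a connective $\IE_2$-$\IS_A$-algebra $\IS_R$.
\item[($\IE_1$)] For $p\in\Pp$, the ring $\widehat R_p$ is $p$-torsion free and has a $p$-quasi-syntomic cover $R_p^0$ such that $R_p^0/p$ has surjective relative Frobenius over $A$. The completed \v Cech nerve $R_p^\bullet$ is lifted to a cosimplicial $p$-complete connective $\IE_1$-$\IS_A$-algebra $\IS_{R_p^\bullet}$.
\end{enumerate}
The hypotheses of \cite[4.18]{W} give these data, by gluing the $p$-complete lifts as is done there. In \cite[Theorem~4.27]{W} one also needs $2\in\Pp$. Theorem~\ref{thm:intro} is the case $A=\IZ$, $\Pp=\emptyset$.
\end{numpar}

\subsection{A comparison lemma}

Let $T$ be an equivariant $\IE_1$-ring, and write $[-,-]$ for homotopy classes of maps of equivariant left $T$-modules. Call $E$ a \emph{test module} if $E^\hS$ is even. Call a coaugmented cosimplicial module $T\to M^\bullet$ a \emph{resolution} if
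\[\dotsb\to[M^1,E]\to[M^0,E]\to[T,E]\to0\]
is exact for all test modules $E$. The $p$-completion of a resolution has this property for all $p$-complete test modules, and we use it only against those.

\begin{lem}\label{lem:comparison}
Let $T\to M^\bullet$ be a resolution and $T\to E^0\to E^1\to\dotsb$ a cochain complex in the homotopy category, with all $E^n$ test modules. Then there is a chain map $M^\bullet\to E^\bullet$ under $T$, unique up to chain homotopy.
\end{lem}
\begin{proof}
Extend $T\to E^0$ to $a^0\colon M^0\to E^0$. Given $a^n$, the map $da^n$ vanishes on the preceding term, so it has the form $a^{n+1}d$. If a chain map $a$ vanishes on $T$, the same exactness gives successive maps $h^{n+1}\colon M^{n+1}\to E^n$ with $h^{n+1}d=a^n-dh^n$, starting from $h^0=0$.
\end{proof}

Let $\IS[x]=\IS[x_i\mid i\in I]$ be a flat polynomial ring and $U=\THH(\IS[x])$. For $e\geqslant1$ let $U_e$ be $\IS[x]$, made a $U$-algebra by the augmentation followed by $x_i\mapsto x_i^e$. Let $U_e^\bullet$ be the \v Cech nerve of $U\to U_e$. Call a $T$-module \emph{cellular} if it is a sequential colimit, starting at $0$, whose successive cofibres are equivariantly sums of even shifts of $T$.

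\begin{lem}\label{lem:cells}
Suppose $T$ receives equivariant $\IE_1$-maps from $U$ and from a connective even ring $k$. Then $T\to T\otimes_UU_e^\bullet$ is a resolution. Its normalised complex is spliced from cofibre sequences $C^n\to N^n\to C^{n+1}$ with $C^0=T$ and all $C^n$ cellular.
\end{lem}
\begin{proof}
Let $V$ be the $n$th tensor power over $U$ of $\cofib(U\to U_e)$. Put $C^n=T\otimes_UV$ and $N^n=C^n\otimes_UU_e$. These give the normalised complex.

Give $x_i$ weight $e$ in $U$ and weight $1$ in $U_e$. The weight zero part of $U$ is $\IS$. By repeatedly taking the cofibre of the map from the module induced from the lowest weight, we filter $V$ exhaustively with graded pieces $U\otimes Z_j$, where $Z_j$ is the weight $j$ part of $\IS\otimes_UV$. By the Hochschild--Kostant--Rosenberg theorem, the homology of $\IS\otimes_UU_e$ is the tensor product of $\IZ[x_i]/(x_i^e)$ with a divided power algebra on classes of degree~$2$. So each $Z_j$ is connective with free even homology. Hence $k\otimes Z_j$ is a free $k$-module on even generators, and these lift to $(k\otimes Z_j)^\hS$. Thus $T\otimes Z_j\simeq T\otimes_k(k\otimes Z_j)$ is equivariantly a sum of even shifts of $T$, and $C^n$ is cellular.

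For a test module $E$, the spectrum of equivariant maps $C^n\to E$ is the limit of a tower whose layers are products of even shifts of $E^\hS$. It is therefore even, and the sequences $0\to[C^{n+1},E]\to[N^n,E]\to[C^n,E]\to0$ are exact.
\end{proof}

The next lemma is well known; compare \cite[Lemma~B.1]{W}.

\begin{lem}\label{lem:E2}
If $E$ is a connective even $\IE_2$-ring, every ring map $\IZ[x]\to\pi_0E$ lifts to an $\IE_2$-map $\IS[x]\to E$.
\end{lem}
\begin{proof}
The Postnikov tower of $E$ consists of square-zero extensions \cite[7.4.1.28]{HA}. So the obstructions are maps $L\to\Sigma^{n+1}\pi_nE$ with $n\geqslant2$ even, where $L$ is the $\IE_2$-cotangent complex of $\IS[x]$. The enveloping algebra of $\IS[x]$ is $U$, and there is a cofibre sequence of $U$-modules $U\to\IS[x]\to\Sigma^2L$; see \cite{Fra} and \cite[7.3.5.1]{HA}. It therefore suffices that $\mathrm{Hom}_U(\IS[x],\pi_nE)$ is even. This holds because $\IZ[x]\otimes_U\IS[x]\simeq\IZ[x]\otimes_{\HH(\IZ[x])}\IZ[x]$ has even homotopy groups that are free over $\IZ[x]$.
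\end{proof}

\subsection{The even filtration over $\ku$}

Until~\ref{par:mixed} we assume $\Pp=\emptyset$. Put $T_k=\THH(\IS_R/\IS_A)\otimes k$, so that $T_\ku=\THH(\ku_R/\ku_A)$ and $T_\IZ=\HH(R/A)$, where $\ku_R=\ku\otimes\IS_R$ and $\ku_A=\ku\otimes\IS_A$.

\begin{numpar}\label{par:HKR}\head{The undeformed theorem.}
For an $A$-algebra $S$, let $P_S=A[x_s\mid s\in S]$, let $P_S^\bullet$ be the \v Cech nerve of $A\to P_S$, and put $\HH^\bullet(S)=\HH(S/P_S^\bullet)$. We use the following from \cite{Ant}, \cite[\S5]{BMS} and \cite[\S5]{HRW}. If $L_{S/A}$ has Tor-amplitude in $[0,1]$, then $\HH^n(S)$ is even, its homotopy groups are flat over $S$, and $\F^\star(\HH^n(S))$ is the completed Hodge filtration of $\dR_{S/P_S^n}$. Totalising gives
\[\F^\star(\HH^\bullet(S))\simeq\fil^\star_\Hdg\widehat\dR_{S/A}\,,\]
naturally in $S$. The $p$-completed statement holds for all \emph{$p$-quasi-lci} $S$, meaning that $S$ has bounded $p^\infty$-torsion and $L_{S/A}$ has $p$-complete Tor-amplitude in $[0,1]$. In particular,
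\[Y^\star=\F^\star(\HH^\bullet(R)\otimes\IQ)\quad\text{and}\quad Y_p^\star=\F^\star\bigl(\HH^\bullet(R)^\wedge_p[1/p]\bigr)\]
are the Hodge completions of $\dR_{R/A}\otimes\IQ$ and $(\dR_{R/A})^\wedge_p[1/p]$.

If $N$ is even, connective and rational, then $N\otimes\ku\simeq\prod_j\beta^jN$, and so $\F^\star(N\otimes\ku)=\F^\star(N)\qq$.
\end{numpar}

\begin{numpar}\head{Even filtrations.}
As in \cite[1.7]{W}, the filtration on $\TC^-(\ku_R/\ku_A)$ is $(\fil^\star_\ev T_\ku)^{h\mathbb T_\ev}$, where $\fil_\ev^\star$ is Pstr\k{a}gowski's even filtration. We use these facts about it.
\begin{enumerate}
\item An even module $M$ has $\fil^\star_\ev M\simeq\tau_{\geqslant2\star}M$, and the even filtration of a connective ring is complete \cite[Lemma~2.36, Theorem~8.3]{Pst}.
\item If a coaugmented cosimplicial diagram of homologically even modules is exact on even sheaves, then $\fil_\ev^\star$ turns it into a limit diagram up to completion \cite[Proposition~5.5]{Pst}.
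\item The functor $(-)^{h\mathbb T_\ev}$ preserves limits, and sends $\tau_{\geqslant2\star}M$ to $\tau_{\geqslant2\star}(M^\hS)$ for even $M$ \cite[Lemma~2.75(vi)]{AR}.
\end{enumerate}
By Lemma~\ref{lem:E2}, choose an $\IE_2$-map $\IS[x_r\mid r\in R]\to\ku_R$ with $x_r\mapsto r$. It induces $U\to T_\ku$. Put
\[M^\bullet=T_\ku\otimes_UU_1^\bullet\quad\text{and}\quad X^\star=\F^\star(M^\bullet)\,.\]
\end{numpar}

\begin{prop}\label{prop:X}
The modules $M^n$ and their $p$-completions are even, and
\[X^\star\simeq\Sigma^{-2*}\gr^*_{\ev,\hS}\TC^-(\ku_R/\ku_A)\,.\]
The filtration $X^\star$ is complete, and $\ku\to\IZ$ induces a map $\rho\colon X^\star\to\fil_\Hdg^\star\widehat\dR_{R/A}$ which identifies the target with $X^\star/\beta$.
\end{prop}
\begin{proof}
Since $R$ is static, the $\IE_2$-map $\IS[x]\to\ku_R\to R$ is the canonical one. Hence $M^\bullet/\beta\simeq\HH^\bullet(R)$. This is even, also after $p$-completion, and $M^n$ is connective. So $M^n$ and its $p$-completions are even, and the claims about completeness and $\rho$ follow from~\ref{par:HKR}.

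Homological evenness is preserved by extensions and filtered colimits, so it holds for cellular modules. The cofibre sequences of Lemma~\ref{lem:cells} therefore give short exact sequences of even sheaves. By (a) and (b), $\fil_\ev^\star T_\ku\simeq\Tot\tau_{\geqslant2\star}M^\bullet$. Now apply (c) and take graded pieces.
\end{proof}

A chain map between two resolutions as in Lemma~\ref{lem:cells}, with even target, can be built from maps of their cofibre sequences: extend $C^n\to C'^n\to N'^n$ over $N^n$ and pass to cofibres. So the maps supplied by Lemma~\ref{lem:comparison} are those given by functoriality of the even filtration.

\subsection{Rationalisation}

Write $X_p^\star$ for the $p$-completion of $X^\star$. By evenness it is $\F^\star(\widehat M_p^\bullet)$. By Lemma~\ref{lem:comparison}, the Adams operation on $(T_\ku)^\wedge_p$ extends to a semilinear chain endomorphism $\gamma$ of $\widehat M_p^\bullet$.

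\begin{lem}\label{lem:rational}
There are pointed filtered maps $c\colon X\to Y\qq$ and $c_p\colon X_p\to Y_p\qq$ such that $c_p$ extends $c$, and such that modulo $\beta$ they are compatibly homotopic to $\rho$ followed by the canonical maps. In degree $0$ there is a pointed homotopy $c_p\gamma\simeq\gamma c_p$.
\end{lem}
\begin{proof}
We construct $c$ with bounded denominators, so that it can be $p$-completed. The ring $Z=\IZ\otimes\ku$ has finitely generated homotopy groups. Call a factorisation $Z\to L\to Z\otimes\IQ$ of $Z$-modules a \emph{lattice} if each $\pi_nL$ is finitely generated and injects into $\pi_n(Z\otimes\IQ)$. Any factorisation through a connective module with finitely generated homotopy groups maps to a lattice: kill the kernels degree by degree, attaching finitely many cells each time. Starting with $Z$, we get a lattice $L$ with $\pi_0L=\IZ$.

As a $\IZ$-module, $L$ is a sum of even shifts of $\IZ$. So $\HH^\bullet(R)\otimes_\IZ L$ consists of even modules over $T_\IZ\otimes_\IZ Z\simeq T_\ku\otimes\IZ$. Lemma~\ref{lem:comparison} gives a chain map
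\[M^\bullet\longrightarrow\HH^\bullet(R)\otimes_\IZ L\,,\]
and a homotopy between its composite with $L\to\pi_0L$ and the reduction $M^\bullet\to\HH^\bullet(R)$. Composing with $L\to Z\otimes\IQ$ and applying $\F^\star$ defines $c$. Doing the same after $p$-completion defines $c_p$. The compatibilities hold since everything comes from one chain map and one homotopy.

Any lattice for $\widehat Z_p$, defined using finite generation over $\IZ_p$, gives a map $c_p$ in this way. Two lattices map to a common one, through their pushout under $\widehat Z_p$. So the pointed homotopy class of $c_p$ is independent of the lattice, by Lemma~\ref{lem:comparison}. But $\gamma^{-1}c_p\gamma$ is the map associated with the twist of $\widehat L_p$ by $\gamma$.
\end{proof}

\begin{numpar}\label{par:mixed}\head{The case of general $\Pp$.}
Here the even filtration is defined by gluing. Let $X'$ be the complex above for $R[\Pp^{-1}]$. For $p\in\Pp$, put
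\[M_p^\bullet=\THH(\ku\otimes\IS_{R_p^\bullet}/\ku_A)^\wedge_p\quad\text{and}\quad X_p^\star=\F^\star(M_p^\bullet)\,.\]
Modulo $p$, the cotangent complex of $R_p^n$ over $A$ is a flat module in degree~$1$. So $\HH(R_p^n/A)/p$ is even, and hence so is $M_p^n$. By flat descent for exterior powers of the cotangent complex \cite[Theorem~3.1]{BMS}, $X_p/\beta$ is the $p$-completion of $\fil_\Hdg^\star\widehat\dR_{R/A}$.

Since $\ku$ and $\IZ$ are of finite type, we have
\[\Bigl(\prod_{p\in\Pp}M_p^\bullet\Bigr)\otimes\IQ\simeq\Bigl(\prod_{p\in\Pp}\HH(R_p^\bullet/A)^\wedge_p\Bigr)\otimes\IQ\otimes\ku\,.\]
This gives a map $\prod_{p\in\Pp}X_p\to Y_\Pp\qq$, where $Y_\Pp$ is the Hodge completion of $(\prod_{p\in\Pp}(\dR_{R/A})^\wedge_p)\otimes\IQ$. Using $c$ for $X'$, define
\[X=X'\times_{Y_\Pp\qq}\prod_{p\in\Pp}X_p\,.\]
This is $\Sigma^{-2*}\gr^*_{\ev,\hS}\TC^-(\ku_R/\ku_A)$ as defined in \cite[4.21--4.24]{W}. Its $p$-completion is $X_p$ for $p\in\Pp$ and $X'_p$ otherwise. Modulo $\beta$, the pullback is a fracture square for $\fil_\Hdg^\star\widehat\dR_{R/A}$, which gives $\rho$. Lemma~\ref{lem:rational} still holds: $c$ comes from $X'$, and for $p\in\Pp$ the map $c_p$ comes from $M_p^\bullet\to M_p^\bullet[1/p]$, which commutes with $\gamma$.
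\end{numpar}

\section{Maps to Tate constructions}\label{sec:maps}

In this section and the next we fix a prime $p$, possibly $2$. All spectra are implicitly $p$-completed.

\begin{numpar}\label{par:bases}\head{Relative Frobenii.}
Let $\IS_B$ be a connective $\IE_\infty$-ring such that $B=\IS_B\otimes\IZ$ is static and $p$-torsion free. Then $\can\colon\IS_B\to\IS_B^\tC$ is an equivalence. Indeed, $\IS_B$ is a completed sum of spheres, hence a retract of a product of spheres. The Tate construction commutes with products of connective spectra, so the Segal conjecture applies.

The Tate-valued Frobenius is thus an endomorphism $\varphi$ of $\IS_B$, natural in $\IS_B$. On the ring of a commutative monoid it is induced by the $p$th power map, naturally in the monoid \cite[Lemma~IV.3.1]{NS}. Write $(-)^\varphi$ for base change along $\varphi$. An equivariant $\IE_\infty$-map out of $\THH(\IS_B)$ is determined by its restriction to $\IS_B$. So $\THH(\IS_B)\to\THH(\IS_B)^\tC\to\IS_B^\tC\simeq\IS_B$ is the augmentation followed by $\varphi$; see \cite[\S IV.2]{NS}. The cyclotomic Frobenius therefore induces an equivariant, $\IS_B$-linear, lax symmetric monoidal transformation
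\[\Phi\colon\THH(-/\IS_B)^\varphi\longrightarrow\THH(-/\IS_B)^\tC\,,\]
which is natural in $\IS_B$.
\end{numpar}

\subsection{The coefficient rings}

Put $\Theta=\THH(\IZ[\zeta_p]/\IS[q])$, where $q\mapsto\zeta_p$.

\begin{lem}\label{lem:Theta}
The ring $\Theta$ is even. For a complex orientation $v$ we have $[p]_q=uv$ with $u\in\F^1(\Theta)$. Moreover $\Theta/u\simeq\IZ_p[\zeta_p]$, and the cyclotomic Frobenius sends $u$ to a unit of $\Theta^\tC$.
\end{lem}
\begin{proof}
Both $\Theta$ and $\Theta^\tC$ are $(q-1)$-complete, and $\Theta/(q-1)\simeq\THH(\IF_p)$. So $\Theta$ is even by B\"okstedt periodicity. The class $[p]_q$ vanishes in $\pi_0\Theta$, so it is divisible by $v$. The remaining claims can be checked modulo $q-1$. There $uv=p$, so $u$ is a B\"okstedt generator, and its Frobenius image is a unit \cite[Corollary~IV.4.13]{NS}.
\end{proof}

\begin{lem}\label{lem:theta}
Let $E$ be an even $(q-1)$-complete equivariant $\IE_\infty$-$\IS[q]$-algebra with $[p]_q=0$ in $\pi_0E$. Up to homotopy there is exactly one $\IE_2$-$\IS[q]$-algebra map $\IZ[\zeta_p]\to E$. It induces an equivariant $\IE_1$-$\IS[q]$-algebra map
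\[\theta_E\colon\Theta\longrightarrow\THH(E/\IS[q])\longrightarrow E\,,\]
where the second map is the equivariant extension of $\mathrm{id}_E$. Up to homotopy, $\theta_E$ is natural in $E$ and agrees with any equivariant $\IE_\infty$-$\IS[q]$-algebra map $\Theta\to E$.
\end{lem}
\begin{proof}
Let $E_0$ be the free $\IE_2$-$\IS[q]$-algebra with a nullhomotopy of $[p]_q$. Then $E_0/(q-1)$ is the free $\IE_2$-ring with $p=0$, which is $\IF_p$ by the Hopkins--Mahowald theorem \cite[Theorem~4.18]{MNN}. So $E_0\to\IZ[\zeta_p]$ is an equivalence after $(q-1)$-completion. Maps $\IZ[\zeta_p]\to E$ thus correspond to nullhomotopies of $[p]_q$, and these form a nonempty connected space because $\pi_1E=0$. The last sentence follows from this uniqueness and the universal property of $\THH$ of an $\IE_\infty$-ring.
\end{proof}

This applies to $K=\ku^\tC$, for which $\F^\star(K)=\IZ_p\qq[t^{\pm1}]$ and $\pi_{2\star}K=\F^\star(K)/[p]_q$. Put $\theta=\theta_K$. We record two properties.

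First, $\theta(u)$ is a unit. Indeed $K^\hS/\theta(v)\simeq K$, so $\theta(v)$ generates the ideal $([p]_q)$ of the domain $\F^\star(K)$, while $\theta(u)\theta(v)=[p]_q$.

Second, $\gamma\theta\simeq\theta\gamma$. Indeed both sides are $\theta_E$, where $E$ is $K$ with $q$ acting as $q^g$. Note also that $\gamma(u)$ is a unit multiple of $u$, as the same is true for $v$ and $[p]_q$.

\begin{lem}\label{lem:Fp}
The Tate-valued Frobenius $\IZ\to\IZ^\tC$ factors through an $\IE_\infty$-map $\IF_p\to\IZ^\tC$.
\end{lem}
\begin{proof}
Let $\Gamma$ be the discrete group $\IZ_p$, and consider $\IS[\Gamma]\to\IS[\mu_p]\to\IZ[\zeta_p]$ given by $m\mapsto\zeta_p^m$. These maps are equivariant for $G=\mu_{p-1}\subseteq\IZ_p^\times$. The $p$th power map of $\mu_p$ is trivial, so the Frobenius of $\IS[\mu_p]$ factors $G$-equivariantly through the augmentation to $\IS$. By naturality, the Tate-valued Frobenius of $\IZ[\zeta_p]$ factors $G$-equivariantly as
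\[\IZ[\zeta_p]\longrightarrow\IZ[\zeta_p]\otimes_{\IS[\Gamma]}\IS\longrightarrow\IZ[\zeta_p]^\tC\,.\]
The middle term is the group homology of $\Gamma$ with coefficients in $\IZ[\zeta_p]$. The homology of the subgroup $\IZ$ is $\IZ[\zeta_p]/(\zeta_p-1)=\IF_p$, and $\Gamma/\IZ$ is uniquely $p$-divisible. So the middle term is $\IF_p$. Now take homotopy fixed points for $G$, whose order is prime to $p$.
\end{proof}

Extending this map equivariantly gives an $\IE_\infty$-map $\bar\theta\colon\Theta\to\THH(\IF_p)\to\IZ^\tC$ covering $q\mapsto1$. By Lemma~\ref{lem:Fp}, its restriction to $\THH(\IZ)$ is
\begin{equation}\label{eq:bartheta}
\THH(\IZ)\overset\Phi\longrightarrow\THH(\IZ)^\tC\longrightarrow\IZ^\tC\,,
\end{equation}
since the two maps agree on $\IZ$. By Lemma~\ref{lem:theta}, $\bar\theta$ is homotopic as an equivariant $\IE_1$-$\IS[q]$-algebra map to the composite of $\theta$ with $\ku^\tC\to\IZ^\tC$.

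\subsection{The comparison maps}

For $\IS_B$ as in~\ref{par:bases} and a $B$-algebra $S$, put
\[H(S/B)=\THH(S[\zeta_p]/\IS_B[q])\otimes_{\IS_B,\varphi}\IS_B\simeq\THH(S/\IS_B)^\varphi\otimes_{\THH(\IZ)}\Theta\,.\]
By \eqref{eq:bartheta} we can form the equivariant $\IE_\infty$-$\IS_B[q]$-algebra map
\[\chi\colon H(S/B)\xrightarrow{\Phi\otimes\bar\theta}\THH(S/\IS_B)^\tC\otimes_{\THH(\IZ)^\tC}\IZ^\tC\longrightarrow\HH(S/B)^\tC\,.\]
It is natural in $S$ and $\IS_B$, and it involves no lift of $S$.

Now suppose that $S$ lifts to an $\IE_1$-$\IS_A$-algebra $\IS_S$, and put $T=\THH(\IS_S/\IS_A)$. Then $H(S/A)\simeq T^\varphi\otimes\Theta$, and we define
\[\Psi\colon H(S/A)\xrightarrow{\Phi\otimes\theta}T^\tC\otimes\ku^\tC\longrightarrow(T\otimes\ku)^\tC\,.\]
This map is equivariant, unital, linear over $\IS_A\otimes\Theta$, and natural in the lift. If the lift is $\IE_2$, then $\Psi$ is a map of $\IE_1$-$\IS_A[q]$-algebras.

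\begin{prop}\label{prop:Psi}
We have $\gamma\Psi\simeq\Psi\gamma$, and the composite of $\Psi$ with $(T\otimes\ku)^\tC\to\HH(S/A)^\tC$ is homotopic to $\chi$. Both homotopies are natural in the lift and preserve the structure just listed.
\end{prop}
\begin{proof}
The first homotopy comes from $\gamma\theta\simeq\theta\gamma$. For the second, we have $\THH(S/\IS_A)\simeq T\otimes\THH(\IZ)$. Since $\Phi$ is lax symmetric monoidal, $\chi$ becomes
\[T^\varphi\otimes\Theta\xrightarrow{\Phi\otimes\bar\theta}T^\tC\otimes\IZ^\tC\longrightarrow(T\otimes\IZ)^\tC\,.\]
Now use that $\bar\theta$ is the reduction of $\theta$.
\end{proof}

\section{From $q$-PD envelopes to $\TC^-$}\label{sec:qPD}

\begin{numpar}\label{par:qdR}\head{Recollections on $q$-de Rham cohomology.}
The complex $\qdR_{S/A}$ is a pointed $(q-1)$-complete $A[q]$-module with $\qdR_{S/A}/(q-1)\simeq\dR_{S/A}$. We recall the construction of its $p$-completion from \cite[\S16]{BS} and \cite[Appendix~A]{W2}.

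Let $S$ be a finitely generated polynomial $A$-algebra. Put $P=P_S^n$ and $J=\ker(P\to S)$, and give $P[q]$ the $\delta$-structure with $\phi(x_s)=x_s^p$ and $\phi(q)=q^p$. Freely adjoin $\phi(y)/[p]_q$ to this $\delta$-ring, for $y$ in a regular sequence generating $J$. The $q$-PD envelope $\qD^n(S)$ is the $(p,q-1)$-completion of the result.
\begin{enumerate}
\item The functor $(\qdR_{-/A})^\wedge_p$ is the $(p,q-1)$-completed left Kan extension of $S\mapsto\qD^\bullet(S)$.
\item The quotient $\qD^n(S)/(q-1)$ is the completed PD-envelope $D^n(S)\simeq(\dR_{S/P})^\wedge_p$. This induces the identification modulo $q-1$.
\item The inclusion of $P[q]$ extends uniquely to a continuous ring map $\qD^n(S)\to D^n(S)[1/p]\qq$. By Kan extension it induces the standard equivalence
\[(\qdR_{S/A})^\wedge_p[1/p]^\wedge_{q-1}\simeq(\dR_{S/A})^\wedge_p[1/p]\qq\,.\]
\end{enumerate}
Since $[p]_{q^g}$ is a unit multiple of $[p]_q$, the map $\gamma$ acts on $\qD^\bullet(S)$. By uniqueness, it commutes with the maps in (c).
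\end{numpar}

\begin{lem}\label{lem:divide}
Let $D$ be a $(p,q-1)$-complete $P[q]$-algebra which is $p$-torsion free and such that $D/p$ is $(q-1)$-torsion free. Suppose that $\phi$ extends to a ring endomorphism of $D$ and that $\phi(J)\subseteq[p]_qD$. Then there is a unique $P[q]$-algebra map $\qD^n(S)\to D$.
\end{lem}
\begin{proof}
Let $W\subseteq\IZ[q]$ be the multiplicative set generated by the $\phi^i([p]_q)$. Modulo $p$, its elements are powers of $q-1$. So they are nonzerodivisors on $D/p$, and hence on $D$. Let $D_0\subseteq D$ be the subring of those $a$ for which $b=sa$ comes from $P[q]$ for some $s\in W$. For such $a$,
\[\phi(s)\phi(a)=\phi(b)\equiv b^p\equiv\phi(s)a^p\pmod p\,.\]
Hence $\phi(a)\equiv a^p$ modulo $p$, and $\delta(a)=(\phi(a)-a^p)/p$ is defined in $D$. The identity
\[s^p\phi(s)\,\delta(a)=s^p\delta(b)-b^p\delta(s)\]
shows that $\delta(a)\in D_0$. So $D_0$ is a $\delta$-$P[q]$-algebra containing $\phi(J)/[p]_q$. This gives the map before completion, and it extends because $D$ is complete.

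The same identity shows that each element of the uncompleted envelope has a $W$-multiple in the image of $P[q]$. This proves uniqueness.
\end{proof}

For an equivariant $\Theta$-module $N$, put $\Dd(N)=\F^0(N[u^{-1}]^\wedge_p)$. This module is $(p,q-1)$-complete, because $uv=[p]_q$. If $u$ is already invertible on $N$, as it is on the targets of $\chi$ and $\Psi$, then $\Dd(N)=\F^0(N)$.

For any $A$-algebra $S$, put $H^\bullet(S)=H(S/P_S^\bullet)$, using the flat lifts $\IS_A[x_s]$. This is the \v Cech nerve of $H(S/A)\to H(S/P_S)$, and $\varphi(x_s)=x_s^p$. Thus
\[H^\bullet(S)\simeq H(S/A)\otimes_UU_p^\bullet\,,\]
which is a resolution of $H(S/A)$ by Lemma~\ref{lem:cells} with $k=\Theta$.

For $B=A$ or $P_S^n$, Lemma~\ref{lem:Theta} gives $H(S/B)/u\simeq(\HH(S/B)\otimes_{B,\phi}B)[\zeta_p]$. Since $\phi$ is flat modulo $p$ and $H(S/B)$ is connective, we deduce:
\begin{equation}\label{eq:even}
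\text{if }\HH(S/B)/p\text{ is even, then so is }H(S/B)/p\,.
\end{equation}

\begin{prop}\label{prop:kappa}
There is a natural pointed map $\kappa\colon(\qdR_{S/A})^\wedge_p\to\Dd(H^\bullet(S))$ commuting with $\gamma$. On $p$-quasi-lci algebras $S$, the composite
\[(\qdR_{S/A})^\wedge_p\overset\kappa\longrightarrow\Dd(H^\bullet(S))\overset\chi\longrightarrow\F^0\bigl(\HH^\bullet(S)^\tC\bigr)\simeq(\widehat\dR_{S/A})^\wedge_p\]
is naturally and pointedly homotopic to reduction modulo $q-1$ followed by Hodge completion.
\end{prop}
\begin{proof}
By~\ref{par:qdR}(a), it suffices to construct these natural data for finitely generated polynomial algebras $S$. Put $P=P_S^n$, $H=H(S/P)$ and $D=\Dd(H)$. We check the hypotheses of Lemma~\ref{lem:divide}.

By \eqref{eq:even}, $H/p$ and $H[u^{-1}]/p$ are even. So $H$ and $H[u^{-1}]^\wedge_p$ are even, $D$ is $p$-torsion free, and $D/p=\F^0(H[u^{-1}]/p)$. Multiplication by $v$ is injective on $\F^\star$ of an even module. Hence $uv=[p]_q\equiv(q-1)^{p-1}$ is a nonzerodivisor on $D/p$.

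We have $H\simeq\THH(S'/\IS_P[q])$ with $S'=S[\zeta_p]\otimes_{P,\phi}P$. The map $P\to D/[p]_q=\pi_0(H[u^{-1}]^\wedge_p)$ factors through $S'$, so $\phi(J)\subseteq[p]_qD$. The cyclotomic Frobenius $H\to H^\tC$ is semilinear over the Frobenius of $\IS_P[q]$, and it inverts $u$ by Lemma~\ref{lem:Theta}. With \eqref{eq:tate} we obtain a ring map
\[D\longrightarrow\F^0(H^\tC)\cong\F^0(H)\longrightarrow D\]
extending $\phi$.

Lemma~\ref{lem:divide} now gives $\kappa\colon\qD^n(S)\to D$. By uniqueness, it is cosimplicial, natural in $S$, and compatible with $\gamma$.

The composite $\chi\kappa$ kills $q-1$. So it is a $P$-algebra map from $D^n(S)$ to the $p$-completion of $\widehat\dR_{S/P}$. The target is $p$-torsion free and $p$-complete, and the uncompleted PD-envelope lies in $P[1/p]$. There is thus only one such map, namely Hodge completion.
\end{proof}

The following is needed only for $\IE_1$-lifts.

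\begin{lem}\label{lem:semiperfect}
If $\HH(S/A)/p$ is even, then $\Dd(H(S/A))\to\Dd(H^\bullet(S))$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
By \eqref{eq:even}, cellular $H(S/A)$-modules are even modulo $p$. So they become even after inverting $u$ and $p$-completing. Hence $\Dd$ turns the cofibre sequences of Lemma~\ref{lem:cells} into short exact sequences.
\end{proof}

\section{$q$-de Rham cohomology and $\TC^-$ over $\ku$}\label{sec:proof}

Let $A$ and $R$ satisfy~\ref{par:A} and~\ref{par:R}. We write $\qdR$ and $\dR$ for $\qdR_{R/A}$ and $\dR_{R/A}$, and add a subscript $p$ for their $p$-completions.

\subsection{The $p$-complete comparison}

\begin{prop}\label{prop:local}
For every prime $p$ there is a pointed $A[q]$-linear map $\psi_p\colon\qdR_p\to X_p^0$ with pointed homotopies
\begin{enumerate}
\item from $\rho\psi_p$ to the canonical map $\qdR_p\to\dR_p\to(\widehat\dR)^\wedge_p$;
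\item from $c_p\psi_p$ to the canonical map $\qdR_p\to\dR_p[1/p]\qq\to Y_p^0\qq$.
\end{enumerate}
Modulo $q-1$, the second homotopy is induced by the first.
\end{prop}
\begin{proof}
We first construct $\psi_p$, the homotopy (a), and a pointed homotopy $\gamma\psi_p\simeq\psi_p\gamma$.

Suppose $p\notin\Pp$. We may replace $R$ by $R[\Pp^{-1}]$. Via the $\IE_1$-map $\Psi$, the $(M^n)^\tC$ are $H(R/A)$-modules, and they are $p$-complete test modules by \eqref{eq:tate}. Lemma~\ref{lem:comparison} gives a chain map $a\colon H^\bullet(R)\to(M^\bullet)^\tC$. Define
\[\psi_p\colon\qdR_p\overset\kappa\longrightarrow\Dd(H^\bullet(R))\overset a\longrightarrow\F^0\bigl((M^\bullet)^\tC\bigr)\cong X_p^0\,.\]
By Proposition~\ref{prop:Psi}, the maps $\Psi$ and $\chi$ induce the same $H(R/A)$-module structure on $\HH^\bullet(R)^\tC$. So the reduction of $a$ and the cosimplicial map $\chi$ are two chain maps $H^\bullet(R)\to\HH^\bullet(R)^\tC$ under $H(R/A)$. They are homotopic by Lemma~\ref{lem:comparison}, and Proposition~\ref{prop:kappa} gives (a). In the same way, $\gamma\Psi\simeq\Psi\gamma$ implies $\gamma a\simeq a\gamma$, and hence $\gamma\psi_p\simeq\psi_p\gamma$.

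Suppose $p\in\Pp$. Proposition~\ref{prop:kappa} and Lemma~\ref{lem:semiperfect}, applied to each $R_p^n$, give the first map in
\[\psi_p\colon\qdR_p\longrightarrow\Dd\bigl(H(R_p^\bullet/A)\bigr)\overset\Psi\longrightarrow\F^0\bigl((M_p^\bullet)^\tC\bigr)\cong X_p^0\,.\]
Both homotopies follow from the naturality in Propositions~\ref{prop:Psi} and~\ref{prop:kappa}.

It remains to construct (b). Put $N=\dR_p[1/p]$ and $h=\log q$, so that $\gamma(h)=gh$. By~\ref{par:qdR}(c), $c_p\psi_p$ extends to a pointed map $\lambda\colon N[\![h]\!]\to Y_p^0[\![h]\!]$. Such a map is determined by its restriction to $N$, that is, by a pointed $A$-linear map $\lambda_0\colon N\to Y_p^0$ and $A$-linear maps
\[\lambda_i\colon\cofib(A\to N)\longrightarrow Y_p^0\qquad(i\geqslant1)\,.\]
By Lemma~\ref{lem:rational} and the above, $\lambda$ commutes with $\gamma$ up to pointed homotopy. So $g^i\lambda_i\simeq\lambda_i$. Since $g^i-1$ is invertible on $Y_p^0$, each $\lambda_i$ with $i\geqslant1$ is null. Finally, $\lambda_0$ is the reduction of $\lambda$ modulo $q-1$, so (a) identifies it with Hodge completion. This homotopy and the nullhomotopies of the $\lambda_i$ together form (b).
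\end{proof}

\subsection{The global case}

\begin{lem}\label{lem:nogluing}
Let $N$ be a pointed $(q-1)$-complete $A[q]$-module. The space of pointed maps $\qdR\to N$ is the product over $p$ of the spaces of pointed maps $\qdR_p\to\widehat N_p$. In particular, it is contractible if $N$ is rational.
\end{lem}
\begin{proof}
Put $Q=\cofib(A[q]\to\qdR)$, so that $Q/(q-1)\simeq\cofib(A\to\dR)$. We have $\dR\otimes\IQ\simeq A\otimes\IQ$, by the Poincar\'e lemma for polynomial algebras and passage to colimits \cite[Corollary~2.5]{Bha}. The fibre $N'$ of $N\to\prod_p\widehat N_p$ is rational and $(q-1)$-complete. Hence $\mathrm{Hom}_{A[q]}(Q,N')$ is $(q-1)$-complete and vanishes modulo $q-1$. So it is zero, which proves the claim.
\end{proof}

The maps $\psi_p$ therefore come from a pointed map $\psi\colon\qdR\to X^0$. Define
\[\fil^\star_{q\text{-}\Hdg}\qdR=\qdR\times_{X^0}X^\star\,.\]

\begin{thm}\label{thm:main}
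Let $A$ and $R$ satisfy~\ref{par:A} and~\ref{par:R}. The completion of $\fil^\star_{q\text{-}\Hdg}\qdR_{R/A}$ is
\[\Sigma^{-2*}\gr^*_{\ev,\hS}\TC^-(\ku_R/\ku_A)\]
as a graded $A[\beta][\![t]\!]$-module. There are filtered equivalences
\begin{align*}
(\fil^\star_{q\text{-}\Hdg}\qdR)/\beta&\simeq\fil^\star_\Hdg\dR\,,\\
(\fil^\star_{q\text{-}\Hdg}\qdR\otimes\IQ)^\wedge_{q-1}&\simeq(\fil^\star_\Hdg\dR\otimes\IQ)\qq\,,\\
(\fil^\star_{q\text{-}\Hdg}\qdR)^\wedge_p[1/p]^\wedge_{q-1}&\simeq(\fil^\star_\Hdg\dR)^\wedge_p[1/p]\qq\quad\text{for all }p\,.
\end{align*}
They extend the standard equivalences in degree $0$ and are coherently compatible with reduction modulo $\beta$ and with $p$-completion. That is, they form a $q$-Hodge filtration in the sense of \cite[Definition~3.2]{W2}.
\end{thm}
\begin{proof}
The pullback has the same graded pieces as the complete filtration $X^\star$. So its completion is $X^\star$, and the first claim is Proposition~\ref{prop:X} and~\ref{par:mixed}.

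Each filtration in the statement is the pullback of its completion. To give one of the three equivalences, we thus need an equivalence of completions and a homotopy between the two resulting maps out of the degree $0$ part.

On completions we use $\rho$, $c$ and $c_p$, which are compatible by Lemma~\ref{lem:rational}. The map $\rho$ identifies $X/\beta$ with the completed Hodge filtration. The maps $c$ and $c_p$ are equivalences on rationalised graded pieces, since this is true modulo $\beta$ and all graded pieces vanish in negative degrees.

In degree $0$, Proposition~\ref{prop:local} provides the homotopies with source $\qdR_p$ and the compatibility between them. By Lemma~\ref{lem:nogluing}, the homotopies~\ref{prop:local}(a) come from a homotopy between $\rho\psi$ and the canonical map $\qdR\to\widehat\dR$. Every remaining homotopy and compatibility, including the homotopy for $c\psi$, lies in a space of pointed maps from $\qdR$ to a rational $(q-1)$-complete module. These spaces are contractible by Lemma~\ref{lem:nogluing}.
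\end{proof}

\begin{numpar}\head{Independence of choices.}
The map $\theta$ is unique up to homotopy and does not involve $R$. By Lemma~\ref{lem:comparison}, the chain map $a$ is unique up to homotopy and compatible with a change of the resolution $M^\bullet$. So $\psi$ is determined up to homotopy by the lifts in~\ref{par:A} and~\ref{par:R}, and the filtration is determined up to equivalence.
\end{numpar}

\end{document}
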